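# Kac–Weisfeiler divisibility beyond basic classical Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the super Kac–Weisfeiler conjecture, for every p-character and every odd prime p, for the skew elements of any finite-dimensional associative superalgebra with superinvolution. This includes the queer and periplectic superalgebras and many superalgebras with non-reductive even part. The same reduction proves both Kac–Weisfeiler conjectures for all restricted subalgebras of $\mathfrak{gl}_n$ with $n<p$. We also show that the super conjecture is false in general, even for $D(2,1;\alpha)$.

## 1. Introduction

Let $K$ be algebraically closed of characteristic $p>2$. Lie superalgebras and modules are finite-dimensional, and ideals and modules are $\mathbb Z/2$-graded. For a superspace $W$ put $|W|=p^{\dim W_{\bar0}}2^{\dim W_{\bar1}}$.

Let $\mathfrak g$ be a restricted Lie superalgebra and let $\chi\in\mathfrak g_{\bar0}^*$, extended by zero on $\mathfrak g_{\bar1}$. Let $\mathfrak g_\chi$ be the radical of the form $B(x,y)=\chi([x,y])$, and let $d_0|d_1$ be its codimension. Put
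$$\delta(\mathfrak g,\chi)=|\mathfrak g/\mathfrak g_\chi|=p^{d_0}2^{d_1}.$$
The **super KW conjecture** of Wang and Zhao [WZ1] says that $p^{d_0/2}2^{\lceil d_1/2\rceil}$ divides the dimension of every $U_\chi(\mathfrak g)$-module.

For Lie algebras this statement is called KW2. A $U_\chi(\mathfrak g)$-module of dimension exactly $p^{d_0/2}$ is then called *small*. The conjecture KW1 says that the largest dimension of a simple $\mathfrak g$-module is $\max_\chi p^{d_0/2}$.

### Previous results

For superalgebras, the conjecture is treated for basic classical $\mathfrak g$ in [WZ1], and with weaker assumptions on $p$ by Zhao [Z, Theorem 3.5]. For $\mathfrak{sl}(m|n)$, Zhao assumes $p\nmid m-n$. For $\mathfrak q(n)$ the conjecture is proved for nilpotent $\chi$ in [WZ2] and [Z].

For reductive groups under the standard hypotheses, Premet proved KW2 [P], and Premet and Topley proved that small modules exist [PT]. Kac conjectured KW2 for the Lie algebras of all algebraic groups. Chaffe and Topley proved it for truncated currents of $\mathfrak{sl}_2$, and for certain characters of other truncated current algebras [CT]. KW1 was proved for restricted subalgebras of $\mathfrak{gl}_n$ with $p\gg n$ in [MST].

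The strongest general results I know are those of Shi [Sh], which assume $\dim\mathfrak g<p$. They give:

- KW1, KW2 and small modules for restricted $\mathfrak g\subseteq\mathfrak{gl}_n$ with $p>\max(n,\dim\mathfrak g)$, hence for all such $\mathfrak g$ when $p>n^2$;
- the same for reductive current algebras $\mathfrak g\otimes R$ with $p>\dim\mathfrak g\cdot\dim R$;
- Kac's conjecture for $G\subseteq GL_n$ with $n\le p$ and $\dim G<p$.

### New results

We prove a slightly stronger property than the conjecture. Say that $(\mathfrak g,\chi)$ has **KW⁺** if $\delta(\mathfrak g,\chi)$ divides the dimension of every simple quotient superalgebra of $U_\chi(\mathfrak g)$. By Lemma 1 below, KW⁺ implies the super KW conjecture. For Lie algebras it is equivalent to KW2.

A *superinvolution* of an associative superalgebra $A$ is an even linear map with $a^{**}=a$ and $(ab)^*=(-1)^{\bar a\bar b}b^*a^*$, where bars denote parity. The space
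$$\operatorname{Skew}(A)=\{a:a^*=-a\}$$
is a restricted Lie superalgebra under the supercommutator and the $p$-th power.

**Theorem A.** *For every odd $p$ and every $\chi$, KW⁺ holds for:*

1. *$\operatorname{Skew}(A)$, where $A$ is any finite-dimensional associative superalgebra with superinvolution;*
2. *$\mathfrak{sl}(m|n)$ for all $m,n$; $\mathfrak{psl}(m|n)$ when $p\mid m-n$; the special periplectic superalgebras; and $D(2,1;\alpha)$ with $\alpha\in\mathbb F_p\setminus\{0,-1\}$.*

Taking $A\times A^{\rm sop}$ with the exchange superinvolution shows that (1) covers every finite-dimensional associative superalgebra under the supercommutator. In particular, (1) covers $\mathfrak{gl}(m|n)$, $\mathfrak q(n)$, $\mathfrak{osp}(m|2n)$ and $\mathfrak p(n)$. For $\mathfrak g$ in these four families it also covers:

- all centralisers in $\mathfrak g$;
- all stabilisers of families of graded subspaces of the natural module, such as flags or pairs of flags;
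- $\mathfrak g\otimes R$ for every finite-dimensional supercommutative $R$.

**Theorem B.** *Let $\mathfrak g$ be a restricted Lie algebra satisfying one of the following conditions.*

1. *$\mathfrak g=\operatorname{Skew}(A)$ for a finite-dimensional algebra $A$ with involution.*
2. *$\mathfrak g$ has a faithful restricted module which is a direct sum of modules of dimension at most $p$ and has no composition factor of dimension $p$.*

*Then KW2 holds and a small module exists for every $\chi$, and KW1 holds. In particular, this applies to every restricted subalgebra of $\mathfrak{gl}_n$ with $n<p$.*

*Moreover, KW2 holds for $\operatorname{Lie}G$ for every closed subgroup $G\subseteq GL_n$ with $n\le p$.*

This removes the hypothesis $\dim\mathfrak g<p$ from Shi's results on linear Lie algebras and groups. Both remaining bounds on $n$ are sharp for KW2 (§6). By restriction to $\mathfrak g_{\bar0}$, the theorem also gives the factor $p^{d_0/2}$ for every restricted subalgebra of $\mathfrak{gl}(m|n)$ with $m,n<p$.

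**Theorem C.** *In every odd characteristic, the super KW conjecture fails for $D(2,1;\alpha)$ with $\alpha\notin\mathbb F_p$, and for $\mathfrak{psq}(n)$ with $n\ge6$ even.*

Thus the conjecture holds for $D(2,1;\alpha)$ exactly when $\alpha\in\mathbb F_p$. This restriction must be added to [Z, Theorem 3.5], which we do not use. We make no claim about $F(4)$, $G(3)$ or the remaining $\mathfrak{psq}(n)$.

## 2. Preliminaries

We use the theorems of [P] and [PT] in the following form. *KW2 holds, and small modules exist, at every $\chi$ for $\mathfrak{gl}_n$, $\mathfrak{so}_n$, $\mathfrak{sp}_{2n}$, and for Lie algebras of simple groups in very good characteristic.*

For a finite-dimensional superalgebra $R$, let $\gamma(R)$ be the greatest common divisor of the dimensions of its simple quotients. Put $C_0=K$ and $C_1=K[\theta]/(\theta^2-1)$, with $\theta$ odd. Throughout, $\varepsilon$ ranges over $\{0,1\}$.

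**Lemma 1.** *Let $d$ be a positive integer.*

(a) *$d\mid\gamma(R)$ if and only if $2^\varepsilon d\mid(\dim M)^2$ for both $\varepsilon$ and all $R\otimes C_\varepsilon$-modules $M$.*

(b) *A unital homomorphism $R\to R'$ gives $\gamma(R)\mid\gamma(R')$.*

(c) *$\gamma(R\otimes R')=\gamma(R)\gamma(R')$.*

*Proof.* By [W], tensor products of simple superalgebras are simple, which gives (c). Also, a simple superalgebra either has dimension $a^2$ and simple modules of dimension $a$, or has dimension $2a^2$ and simple modules of dimension $2a$.

It suffices to check (a) for simple $R$ and $M$. For $\varepsilon=0,1$, the values of $(\dim M)^2$ are $\dim R,\ 4\dim R$ in the first case, and $2\dim R,\ 2\dim R$ in the second. This proves (a), and (b) follows by restricting modules. ∎

In particular, KW⁺ passes to direct products.

Suppose a torus $S$ acts on $\mathfrak g$ by restricted automorphisms and fixes $\chi$. Then $U_\chi(\mathfrak g)\otimes C_\varepsilon$ is graded by the character lattice $X(S)$. We use the standard facts that its simple modules admit gradings, unique up to shift, and that graded-simple modules are simple (cf. [GG]). A graded module $M$ has a character $\operatorname{ch}M\in\mathbb Z[X(S)]$.

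**Lemma 2.** *Let an algebraic group $L$ act on $\mathfrak g$ by restricted automorphisms.*

(a) *Let $S$ be a central torus of $L$ fixing $\chi$, and let $\chi'\in\overline{L\chi}$. The character of a graded simple $U_\chi(\mathfrak g)\otimes C_\varepsilon$-module is also the character of a graded $U_{\chi'}(\mathfrak g)\otimes C_\varepsilon$-module.*

(b) *If $K^\times\chi\subseteq L\chi$, then $(\mathfrak g,\chi)$ has KW⁺.*

*Proof.* (a) Up to shifts, the module is the quotient of the algebra by a homogeneous left ideal. Conjugation gives an ideal with the same character at every point of $L\chi$.

A PBW basis identifies the algebras $U_\xi(\mathfrak g)\otimes C_\varepsilon$, for $S$-fixed $\xi$, with a single graded space. The structure constants are polynomial in $\xi$. Being a left ideal is a closed condition, and products of Grassmannians are projective. So such an ideal also exists at $\chi'$.

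(b) This is the deformation argument of Premet–Skryabin [PS] and Zhao. The family $U_{\chi,t}(\mathfrak g)$ of [Z, §2] has fibre $U_{\chi/t}(\mathfrak g)$ for $t\ne0$, and the reduced symmetric superalgebra $S_\chi(\mathfrak g)$ for $t=0$.

If $U_\chi(\mathfrak g)$ has an ideal of codimension $c$, then every fibre with $t\neq0$ has a $\mathfrak g$-stable ideal of codimension $c$. This is a closed condition [Z, Lemma 2.2]. Every $\mathfrak g$-stable ideal of $S_\chi(\mathfrak g)$ has codimension divisible by $\delta(\mathfrak g,\chi)$ [Z, Proposition 2.6]. ∎

## 3. Reduction along a nilpotent ideal

The next proposition combines the abelian and Heisenberg steps of Mackey theory; compare [WK], [D] and [Sh]. It needs no bound on the dimension, and it restricts the $p$-map only on commutators. Orthogonals are taken with respect to $B$.

Call a restricted ideal $\mathfrak c$ *negligible* if $\chi(\mathfrak c)=0$ and $\mathfrak c$ embeds, as a restricted Lie superalgebra, in a nilpotent associative superalgebra. Then the augmentation ideal of $U_0(\mathfrak c)$ is nilpotent, so $\mathfrak c$ generates a nilpotent ideal of $U_\chi(\mathfrak g)$. Also $\mathfrak c\subseteq\mathfrak g_\chi$. Hence passing to $\mathfrak g/\mathfrak c$ changes neither $\delta$ nor the simple quotients of $U_\chi$.

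**Proposition 3.** *Let $\mathfrak n$ be an ideal of $\mathfrak g$ and $\mathfrak c$ a negligible ideal. Assume*
$$[\mathfrak g,[\mathfrak n,\mathfrak n]]\subseteq\mathfrak c,\qquad x^{[p]}\in\mathfrak c\ \text{ for all even }x\in[\mathfrak g,\mathfrak n].\tag{1}$$
*Then $\mathfrak h=\mathfrak n^\perp$ is a restricted subalgebra. If $(\mathfrak h,\chi)$ has KW⁺, so does $(\mathfrak g,\chi)$. If in addition $\mathfrak g$ is a Lie algebra and $U_\chi(\mathfrak h)$ has a small module, then so does $U_\chi(\mathfrak g)$.*

*Proof.* We may assume $\mathfrak c=0$. The orthogonal of an ideal is the stabiliser of the restriction of $\chi$ to that ideal, so it is a restricted subalgebra.

Put $\mathfrak r=\mathfrak n\cap\mathfrak h$. For $x\in\mathfrak g$, $a\in\mathfrak r$ and $b\in\mathfrak n$, condition (1) gives $\chi([[x,a],b])=\pm\chi([a,[x,b]])=0$. So $\mathfrak r$ is an ideal of $\mathfrak g$. Put
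$$\mathfrak k=\mathfrak r^\perp=\mathfrak h+\mathfrak n,\qquad W=\mathfrak n/\mathfrak r.$$
The radical of $B|_{\mathfrak k}$ is $\mathfrak r+\mathfrak g_\chi$, and $(\mathfrak r+\mathfrak g_\chi)/\mathfrak g_\chi$ is dual to $\mathfrak g/\mathfrak k$. Also, $\mathfrak k$ is the orthogonal sum of $\mathfrak h$ and a nondegenerate copy of $W$. Hence
$$\delta(\mathfrak g,\chi)=|\mathfrak g/\mathfrak k|^2\,\delta(\mathfrak k,\chi),\qquad\delta(\mathfrak k,\chi)=|W|\,\delta(\mathfrak h,\chi).\tag{2}$$
For even $x\in\mathfrak n$ we have $(\operatorname{ad}x)^3=0$, so $x^{[p]}$ is central in $\mathfrak g$. By Jacobson's formula, $x\mapsto x^{[p]}$ is $p$-semilinear on $\mathfrak n_{\bar0}$.

*Step 1: weights.* Let $\mathfrak f$ be one of $\mathfrak g,\mathfrak k,\mathfrak h$, and let $(M,\rho)$ be a simple $U_\chi(\mathfrak f)\otimes C_\varepsilon$-module. Even central elements of $\mathfrak g$ act by scalars. Odd central elements have square zero, so they act by zero. Define an even linear form $\lambda$ on $\mathfrak n$ by
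$$\lambda(x)^p=\chi(x)^p+\rho(x^{[p]})\qquad(x\in\mathfrak n_{\bar0}).$$
By (1), $\lambda=\chi$ on $[\mathfrak g,\mathfrak n]$. For even $x\in\mathfrak n\cap\mathfrak f$ we have $(\rho(x)-\lambda(x))^p=0$.

It follows that the central subspace $[\mathfrak r,\mathfrak r]$ acts by zero. So the operators $\rho(a)-\lambda(a)$, for homogeneous $a\in\mathfrak r$, supercommute and are nilpotent. Their common kernel $M^\lambda$ is therefore nonzero. It is stable under $C_\varepsilon$ and $\mathfrak f\cap\mathfrak k$, since $\lambda([\mathfrak k,\mathfrak r])=0$. In particular, $M=M^\lambda$ if $\mathfrak f$ is $\mathfrak k$ or $\mathfrak h$.

*Step 2: from $\mathfrak k$ to $\mathfrak g$.* Let $\mathfrak f=\mathfrak g$. Choose a homogeneous basis $x_1,\dots,x_s$ of a complement to $\mathfrak k$, and homogeneous $a_i\in\mathfrak r$ with $B(a_i,x_j)=\delta_{ij}$. In $U_\chi(\mathfrak g)\otimes_{U_\chi(\mathfrak k)}M^\lambda$, induction on PBW degree gives
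$$(a_i-\lambda(a_i))(x^\nu\otimes v)=\pm\nu_i\,x^{\nu-e_i}\otimes v+\text{terms of degree at most }\textstyle\sum_j\nu_j-2.$$
All exponents are less than $p$, so every nonzero submodule meets $1\otimes M^\lambda$. The natural map to $M$ is thus injective, and it is surjective by simplicity. Hence $\dim M=|\mathfrak g/\mathfrak k|\dim M^\lambda$. By (2) and Lemma 1, KW⁺ for $\mathfrak k$ implies KW⁺ for $\mathfrak g$.

*Step 3: from $\mathfrak h$ to $\mathfrak k$.* Let $E$ be the superalgebra generated by $W$, with relations $[w,w']=B(w,w')$ and $w^p=0$ for even $w$. It is the tensor product of a matrix algebra and a nondegenerate Clifford algebra. So it is simple, of dimension $|W|$.

Supersymmetrised quadratic elements give the usual oscillator homomorphism $q:\mathfrak{osp}(W)\to E$, with $[q(x),w]=xw$. For even $x$, the element $q(x)^p-q(x^p)$ is even and central, hence scalar. Its $p$-th root is a linear form on $\mathfrak{sp}(W_{\bar0})\oplus\mathfrak{so}(W_{\bar1})$ invariant under $Sp(W_{\bar0})\times O(W_{\bar1})$. Such a form is zero, so $q$ is restricted. Compose $q$ with the adjoint action $\mathfrak h\to\mathfrak{osp}(W)$.

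Now let $\mathfrak f=\mathfrak k$. By Step 1, the operators $\hat w=\rho(w)-\lambda(w)$, for $w\in\mathfrak n$, define an action of $E$ on $M$. For $x\in\mathfrak h$ we have $\lambda([x,w])=0$, so $[\rho(x),\hat w]=\widehat{[x,w]}$.

Therefore $\rho'=\rho-q$ supercommutes with $E$, and is a representation of $\mathfrak h$. Its $p$-character is $\chi$, because $\rho(x)^p=\rho'(x)^p+q(x)^p$ and $q$ is restricted. Thus $M$ is a module over $U_\chi(\mathfrak h)\otimes E\otimes C_\varepsilon$. Lemma 1 and (2) give KW⁺ for $\mathfrak k$.

*Step 4: small modules.* Let $(N,\rho')$ be a small $U_\chi(\mathfrak h)$-module. It is simple by KW⁺, so Step 1 supplies $\lambda$. Let $F$ be the simple $E$-module. On $N\otimes F$, let $x\in\mathfrak h$ act by $\rho'(x)+q(x)$. Let $w\in\mathfrak n$ act by $\lambda(w)+\hat w$, where $\hat w$ is its image in $E$.

These rules agree on $\mathfrak r$. The identities of Step 3 and the definition of $\lambda$ show that they define a $U_\chi(\mathfrak k)$-module. By (2), inducing it to $\mathfrak g$ gives a small module. ∎

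## 4. The classical superalgebras

**Proposition 4.** *KW⁺ holds at every $\chi$ for $\mathfrak{gl}(m|n)$, $\mathfrak p(n)$, $\mathfrak q(n)$, $\mathfrak{osp}(m|2n)$, and the algebras of Theorem A(2).*

The case of $\mathfrak{psl}$ follows from that of $\mathfrak{sl}$, since pulling back $\chi$ preserves $\delta$. For the others we treat the primes $p$ and $2$ separately.

### 4.1. The power of p

Since $(\mathfrak g_\chi)_{\bar0}=(\mathfrak g_{\bar0})_\chi$, we only need KW2 for $\mathfrak g_{\bar0}$. This follows from Premet's theorem and the next lemma.

**Lemma 5.** *Let $\mathfrak a=\prod\mathfrak{gl}_{n_i}$ and $0\neq\tau=\sum c_i\operatorname{tr}_i$, with $c_i\in\mathbb F_p$. Then KW2 holds for $\ker\tau$.*

*Proof.* Let $N$ be a simple $U_\chi(\ker\tau)$-module, and extend $\chi$ to $\mathfrak a$. If $\mathfrak a_\chi\subseteq\ker\tau$, the rank of $B$ drops by $2$ on $\ker\tau$. In this case apply Premet's theorem to the induced module, which has dimension $p\dim N$.

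Otherwise, note that $\mathfrak a_\chi$ is the centraliser of a matrix, so it is spanned by idempotents and nilpotents. Hence it contains an idempotent $e$ with $\tau(e)\neq0$. Grade $N$ using the cocharacter $t\mapsto te+1-e$. Let $e$ act in degree $j$ by $j+\mu$, where $\mu^p-\mu=\chi(e)^p$. This makes $N$ a $U_\chi(\mathfrak a)$-module, and Premet's theorem applies. ∎

It remains to prove $2^{d_1}\mid\gamma(U_\chi(\mathfrak g))$. We call this the *odd property*.

### 4.2. Two tools

The first tool uses rank varieties; compare the $2$-divisibility results in characteristic zero in [BKN].

**Lemma 6.** *Let $\mathfrak m\subseteq\mathfrak g_{\bar1}$ be a subspace with $[\mathfrak m,\mathfrak m]=0$. Suppose that for each nonzero $x\in\mathfrak m$ there are $y,y'\in\mathfrak g_{\bar1}$ with*
$$\chi([x,y])\neq0,\qquad[x,y]^{[p]}=[x,y'].$$
*Then every $U_\chi(\mathfrak g)$-module is free over $\Lambda(\mathfrak m)$. If $\mathfrak g=\operatorname{Skew}(A)$, such $y,y'$ exist whenever $\mathfrak m\cap\mathfrak g_\chi=0$.*

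*Proof.* Since $x^2=0$, the element $z=[x,y]$ commutes with $x$. In $U_\chi(\mathfrak g)$ we get
$$[x,\,yz^{p-1}-y']=z^p-z^{[p]}=\chi(z)^p\neq0.$$
So $\ker x=\operatorname{im}x$ on every module. A finite-dimensional $\Lambda(\mathfrak m)$-module with this property for all $x\neq0$ is free [AAH].

If $\mathfrak g=\operatorname{Skew}(A)$, then $z^p=[x,yz^{p-1}]$ also holds in $A$. Take for $y'$ the skew component of $yz^{p-1}$. ∎

**Lemma 7.** *Let a torus $S$ act on $\mathfrak g$ by restricted automorphisms fixing $\chi$. Put $\mathfrak l=\mathfrak g^S$ and write $d_1(\mathfrak g)=d_1(\mathfrak l)+2r$. Suppose that $(\mathfrak l,\chi)$ has the odd property. Suppose also that the character of every graded simple $U_\chi(\mathfrak g)\otimes C_\varepsilon$-module $M$ is divisible by a product of $r$ factors $1+e^\beta$ with $\beta\ne0$. Then $(\mathfrak g,\chi)$ has the odd property.*

*Proof.* Each weight space of $M$ is a $U_\chi(\mathfrak l)\otimes C_\varepsilon$-module. So all coefficients of $\operatorname{ch}M$ are divisible by $2^k$, where $k=\lceil(d_1(\mathfrak l)+\varepsilon)/2\rceil$. By Gauss's lemma, this remains true after dividing by the $r$ factors. Evaluating at the identity gives $2^{k+r}\mid\dim M$. Now apply Lemma 1. ∎

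### 4.3. General linear and periplectic superalgebras

Here $\mathfrak g_{\bar1}=\mathfrak g^+\oplus\mathfrak g^-$ with $[\mathfrak g^\pm,\mathfrak g^\pm]=0$. Let $\mathfrak m$ be a complement to $\mathfrak g^+\cap\mathfrak g_\chi$ in $\mathfrak g^+$. Then $\dim\mathfrak m=d_1/2$.

By Lemma 6, every $U_\chi(\mathfrak g)\otimes C_\varepsilon$-module satisfies $\dim M=2^{d_1/2}\dim(M/\mathfrak mM)$. The space $M/\mathfrak mM$ is a $C_\varepsilon$-module, so its dimension is even when $\varepsilon=1$. This proves the odd property.

The special linear and special periplectic subalgebras have the same odd parts, so the same proof applies to them.

### 4.4. Queer superalgebras

Write $\mathfrak q(V)=\mathfrak{gl}(V)\oplus\mathfrak{gl}(V)\theta$ and $\chi(a)=\operatorname{tr}(Xa)$. Then $B(a\theta,b\theta)=\operatorname{tr}(X(ab+ba))$.

Suppose $V=\bigoplus V_i$ with each $V_i$ stable under $X$. Let $S$ be the torus scaling the summands, so that $\mathfrak g^S=\prod\mathfrak q(V_i)$. For $i<j$, the odd weight space of weight $\epsilon_i-\epsilon_j$ is abelian. Let $r_{ij}$ be the rank of its pairing with the opposite weight space.

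Apply Lemma 6 to a complement of the radical in this weight space. It shows that $(1+e^{\epsilon_i-\epsilon_j})^{r_{ij}}$ divides the character of every graded module. These elements are pairwise coprime in the factorial ring $\mathbb Z[X(S)]$. By Lemma 7, the odd property for all the $\mathfrak q(V_i)$ implies it for $\mathfrak q(V)$.

So it suffices to treat a single Jordan block $X$, with eigenvalue $a$. If $a=0$, use Lemma 2(b).

Let $a\ne0$. If $\dim V=1$, then $U_\chi(\mathfrak q(V))$ has an invertible odd element, so its simple quotients have even dimension. Decomposing $V$ into lines now proves the odd property for the scalar matrix $a\cdot1$ in any dimension. For this matrix $d_1$ has the largest possible value, $(\dim V)^2$. Since $a\cdot1$ lies in the closure of the conjugacy class of $X$, Lemma 2(a) with trivial $S$ gives the odd property for $X$.

### 4.5. Orthosymplectic superalgebras, and D(2,1;α) for α in the prime field

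Let $G$ be $SO_m\times Sp_{2n}$ or $SL_2^3$, respectively. Choose a maximal torus $T$, with Lie algebra $\mathfrak t$, root system $\Delta\subset X(T)$ and root vectors $x_\beta$.

The standard nondegenerate invariant form is defined over $\mathbb F_p$. This is where we use $\alpha\in\mathbb F_p$. So $[x_\beta,x_{-\beta}]$ is a nonzero multiple of the element $t_\beta\in\mathfrak t$ dual to $\beta$, and $t_\beta^{[p]}=t_\beta$.

Write $\chi=(X,\cdot)$, with Jordan decomposition $X=X_s+X_n$ and correspondingly $\chi=\chi_s+\chi_n$. After conjugation, $X_s\in\mathfrak t$. Put
$$\Delta'=\{\beta\in\Delta:\beta(X_s)=0\},\qquad S=\Big(\bigcap_{\beta\in\Delta'}\ker\beta\Big)^\circ.$$
All roots have the form $\pm\epsilon_i\pm\epsilon_j$, $\pm\epsilon_i$ or $\pm2\epsilon_i$. The nonzero minors of a matrix with such rows are powers of $2$, up to sign. So a root in $\mathbb Q\Delta'$ lies in $\mathbb Z[\frac12]\Delta'$, and hence in $\Delta'$.

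Therefore $\mathfrak l=\mathfrak g^S$ is the centraliser of $X_s$, and $S$ fixes $\chi$. The map $\operatorname{ad}X$ is invertible on the sum of the other root spaces. Thus $d_1(\mathfrak g)=d_1(\mathfrak l)+2r$, where $\pm\beta_1,\dots,\pm\beta_r$ are the odd roots outside $\Delta'$. The Levi subgroup $L=C_G(S)$ fixes $X_s$, and $K^\times X_n\subseteq L\cdot X_n$ because $p$ is good [J, §§2.8, 2.10].

We check the two hypotheses of Lemma 7.

*The odd property for $\mathfrak l$.* The space $[\mathfrak l,\mathfrak l]\cap\mathfrak t$ is spanned by the toral elements $t_\beta$ with $\beta\in\Delta'$, and $\chi_s$ kills it. Extend a toral basis of this space to one of $\mathfrak t$. We can then choose $\lambda\in\mathfrak t^*$ vanishing on this space and satisfying $\lambda(h)^p-\lambda(h^{[p]})=\chi_s(h)^p$.

Extended by zero on root spaces, $\lambda$ is a one-dimensional $U_{\chi_s}(\mathfrak l)$-module. Twisting by it gives $U_\chi(\mathfrak l)\cong U_{\chi_n}(\mathfrak l)$. The forms $\chi$ and $\chi_n$ define the same $B$ on $\mathfrak l$. So Lemma 2(b) applies.

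*Divisibility of characters.* We have $\chi_s\in\overline{L\chi}$. By Lemma 2(a), it suffices to show that $\prod_i(1+e^{\beta_i|_S})$ divides the character of every $S$-graded $U_{\chi_s}(\mathfrak g)\otimes C_\varepsilon$-module. Since $T$ fixes $\chi_s$, the $S$-grading of each composition factor comes from a $T$-grading, up to shift.

The $\beta_i$ are pairwise non-proportional, so the $1+e^{\beta_i}$ are pairwise coprime in $\mathbb Z[X(T)]$. It is therefore enough to show that $1+e^\beta$ divides $\operatorname{ch}N$ for each $\beta=\beta_i$ and each $T$-graded $U_{\chi_s}(\mathfrak g)$-module $N$. Note that $\chi_s(t_\beta)\neq0$.

If $2\beta\notin\Delta$, apply Lemma 6 with $\mathfrak m=Kx_\beta$ and $y=x_{-\beta}$. A multiple of $y$ serves as $y'$.

If $2\beta\in\Delta$, then $\chi_s$ is regular semisimple on the $\mathfrak{sl}_2$ attached to $2\beta$. Its reduced enveloping algebra is semisimple, and $x_{2\beta}$ acts on each simple module as one Jordan block of size $p$. Since $x_\beta^2$ is a nonzero multiple of $x_{2\beta}$, all Jordan blocks of $x_\beta$ on $N$ have size $2p$. So $\operatorname{ch}N$ is divisible by $\sum_{j=0}^{2p-1}e^{j\beta}$, and hence by $1+e^\beta$.

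This proves Proposition 4, and with it Theorem A(2). ∎

## 5. Algebras with superinvolution

We prove Theorem A(1) by induction on $\dim A$. When $A$ is purely even, we prove the existence of small modules at the same time. As in the character theory of algebra groups (cf. [I]), the induction stays within associative subalgebras.

Adjoining an identity does not change $\mathfrak g=\operatorname{Skew}(A)$, so assume $A$ is unital. Extend $\chi$ by zero on the symmetric elements. Since $[a,b]^*=-[a^*,b^*]$, we have
$$\chi([a^*,b^*])=\chi([a,b]).\tag{3}$$

**Lemma 8.** *Let $I,I'$ be ideals of $A$ with $I'^2\subseteq I$. Then $u^p\in[A,I]$ for every even $u\in[A,I']$.*

*Proof.* For even elements of $I'$, the correction terms in Jacobson's formula lie in $[I',[I',I']]\subseteq[A,I]$. So the $p$-th power is additive on $I'_{\bar0}$ modulo $[A,I]$.

It is therefore enough to treat $u=[a,b]$, where $a\in A$ and $b\in I'$ have the same parity. Modulo $[A,I]$,
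$$u^p\equiv(ab)^p-(-1)^{\bar a}(ba)^p=[a,\,b(ab)^{p-1}].$$
Finally, $b(ab)^{p-1}\in I'^2\subseteq I$. ∎

Let $J$ be the radical of $A$, and let $m\ge1$ be minimal with $\chi([A,J^m])=0$. Lemma 8 with $I=I'=J^m$ shows that $\mathfrak c=\mathfrak g\cap[A,J^m]$ is a negligible ideal.

**Case $m\ge2$.** Put $I'=J^{m-1}$ and $\mathfrak n=\mathfrak g\cap I'$. Since $I'^2\subseteq J^m$, Lemma 8 shows that (1) holds. Let
$$A'=\{a\in A:\chi([a,I'])=0\}.$$
The identity $[ab,u]=[a,bu]\pm[b,ua]$ shows that $A'$ is an associative subalgebra. It is $*$-stable by (3), and proper by the minimality of $m$.

By (3), skew elements are orthogonal to symmetric ones. Hence $\mathfrak n^\perp=\operatorname{Skew}(A')$. Induction and Proposition 3 finish this case.

**Case $m=1$.** Define $\tau(a)=a^*$ for even $a$, and $\tau(a)=\sqrt{-1}\,a^*$ for odd $a$. This is an ordinary anti-automorphism, and its square is the parity automorphism.

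By Taft's theorem [T], a finite group of automorphisms and anti-automorphisms, of order prime to $p$, stabilises a Wedderburn complement. So $A=D\oplus J$ with $D$ semisimple, graded and $*$-stable. Thus
$$\mathfrak g/\mathfrak c=\operatorname{Skew}(D)\times(\mathfrak g\cap J)/\mathfrak c$$
as restricted Lie superalgebras. The second factor is abelian, so it has $\delta=1$ and a one-dimensional module.

By the classification of superinvolutions [R], each $*$-simple factor of $D$ is one of the following:

- a matrix superalgebra with an orthosymplectic or transpose superinvolution;
- $R\times R^{\rm sop}$ with the exchange superinvolution, where $R$ is simple.

So $\operatorname{Skew}(D)$ is a product of algebras of types $\mathfrak{osp}$, $\mathfrak p$, $\mathfrak{gl}$ and $\mathfrak q$. Proposition 4 gives KW⁺. In the purely even case the factors have types $\mathfrak{so}$, $\mathfrak{sp}$ and $\mathfrak{gl}$, and [PT] gives a small module. ∎

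## 6. Proof of Theorem B

For class (1), KW2 and the existence of small modules were proved in §5. For class (2) we use three further known results.

- **Strade's theorem** [St], also recorded in [HS, §2]. A semisimple Lie algebra with a faithful module of dimension $n<p$ is either a direct sum of classical simple Lie algebras, or the Witt algebra $W(1)$ with $n=p-1$. Here "classical" includes the exceptional types. Comparing dimensions shows that $p$ is very good for each classical factor. For $p=3$ only $\mathfrak{sl}_2$ occurs.
- **Central extensions** [vdK]. A classical simple Lie algebra in very good characteristic $p\ge5$ has no non-split central extension. The same holds for $\mathfrak{sl}_2$ when $p=3$, since $H^2\cong(H^1)^*=0$.
- **Chang's theorem** [Ch], see also [FN]. Let $p\ge5$, and let $e_{-1},\dots,e_{p-2}$ be the standard basis of $W(1)$. For $\chi\ne0$, let $h-1$ be the largest index with $\chi(e_{h-1})\neq0$. Every simple $U_\chi(W(1))$-module has dimension $p^{\lfloor h/2\rfloor+1}$ if $h<p-1$, and $p^{(p-1)/2}$ if $h=p-1$.

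In the last case, the matrix $\big((j-i)\chi(e_{i+j})\big)$ vanishes beyond the antidiagonal $i+j=h-1$. Reading off this antidiagonal gives $d_0=2\lfloor h/2\rfloor+2$ and $d_0=p-1$, respectively. So $W(1)$ satisfies KW2 and has small modules.

### KW2 and small modules for class (2)

Condition (2) passes to restricted subalgebras, so we use induction on $\dim\mathfrak g$. Let $V$ be the given module, with composition factors $L_j$. Every element of $\mathfrak g$ that is nilpotent on $V$ has $p$-th power zero.

Let $N$ be the ideal of elements killing all the $L_j$, with lower central series $N^1=N,N^2,\dots$. Choose $m\ge1$ minimal with $\chi([\mathfrak g,N^m])=0$. The ideal $\mathfrak c=[\mathfrak g,N^m]$ is negligible.

If $m\ge2$, then $\mathfrak n=N^{m-1}$ satisfies (1) and $\mathfrak n^\perp\neq\mathfrak g$. Proposition 3 and induction apply.

Now let $m=1$. Then $\bar{\mathfrak g}=\mathfrak g/\mathfrak c$ is a central extension of $\mathfrak g/N$. We show that $\bar{\mathfrak g}$ is a product of restricted Lie algebras, each abelian, classical simple or Witt. This suffices, by the results quoted above and in §2.

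*The quotient $\mathfrak g/N$.* Since $\dim L_j<p$, we have $\mathfrak{gl}(L_j)=K\oplus\mathfrak{sl}(L_j)$. The projection of $\mathfrak g$ to $\mathfrak{sl}(L_j)$ acts irreducibly. Lie's invariance lemma holds in dimension less than $p$, so any abelian ideal of this projection acts by scalars and is zero. Thus Strade's theorem applies to it.

The projection $\mathfrak s$ of $\mathfrak g$ to $\prod\mathfrak{sl}(L_j)$ is then a subdirect product of classical simple and Witt algebras. So it is a direct sum of such algebras. As $\mathfrak s$ is perfect, it equals the derived algebra of $\mathfrak g/N$. Hence $\mathfrak g/N=\mathfrak z\times\mathfrak s$, where $\mathfrak z$ is a torus acting by scalars on each $L_j$.

*The torus.* Let $Z$ be the preimage of $\mathfrak z$ in $\bar{\mathfrak g}$. For $x\in Z$ we have $(\operatorname{ad}x)^2=0$, so $x^{[p]}$ is central. These elements and $N/\mathfrak c$ span $Z$. So $Z$ is a central restricted ideal.

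*Splitting over a simple factor $\mathfrak w$ of $\mathfrak s$.* For classical $\mathfrak w$, the extension splits by the quoted result. Suppose $\mathfrak w=W(1)$ and $p\ge5$. Let $V'$ be the sum of those given summands of $V$ that have no composition factor of dimension $p-1$. Let $\mathfrak a\subseteq\mathfrak a'$ be the annihilators in $\mathfrak g$ of $V'$ and of its composition factors.

By Strade's theorem, $\mathfrak w$ kills these composition factors, so $\mathfrak a'$ projects onto $\mathfrak w$. Since $\mathfrak a'/\mathfrak a$ is nilpotent, $\mathfrak a$ also projects onto $\mathfrak w$. The image of $\mathfrak a$ in $\mathfrak g/N$ is an ideal, so it contains $\mathfrak w$.

Each remaining summand of $V$ is either simple or has two composition factors, of dimensions $1$ and $p-1$. So the $\mathfrak g$-module $\mathfrak a\cap N$ embeds in a direct sum of simple modules of dimension $p-1$. Therefore
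$$\mathfrak a\cap N=[\mathfrak g,\mathfrak a\cap N]\subseteq\mathfrak c.$$
Thus the image of $\mathfrak a$ in $\bar{\mathfrak g}$ injects into $\mathfrak g/N$. This gives the splitting over $\mathfrak w$.

*The $p$-map.* The lift $\tilde{\mathfrak w}$ is the derived algebra of the preimage of $\mathfrak w$, so it is an ideal of $\bar{\mathfrak g}$. The algebra $\mathfrak w$ is spanned by $p$-nilpotent elements. In the classical case, take the conjugates of root vectors. For $W(1)=\operatorname{Der}K[t]/(t^p)$, take the $e_i$ with $i\ne0$ and the conjugate of $e_{-1}$ under $t\mapsto t+t^2$.

Every lift to $\mathfrak g$ of such an element is nilpotent on $V$, so it has $p$-th power zero. By Jacobson's formula, $\tilde{\mathfrak w}$ is restricted. Hence $\bar{\mathfrak g}=Z\times\prod\tilde{\mathfrak w}$, as required.

### KW1

We argue as in [Sh]. By [PS, Proposition 4.2(1)], there is a nonempty open set of $\chi$ at which every simple module has the largest possible dimension. Choose such a $\chi$ with $d_0$ maximal. A small module at $\chi$ is simple by KW2. This proves KW1 for both classes.

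### Algebraic groups

Let $G\subseteq GL_n$ be connected, with $n\le p$. Condition (2) holds unless $n=p$ and $\operatorname{Lie}G$ acts irreducibly. In that case $G$ is reductive, with centre consisting of scalars. Its derived group $G'$ is simple, because $n$ is prime.

If $p$ is very good for $G'$, then $\operatorname{Lie}G$ is $\operatorname{Lie}G'$ or $K\times\operatorname{Lie}G'$, and Premet's theorem applies. Otherwise $\dim G'\le p^2-1$ forces $G'=SL_p$. Then $G$ is $GL_p$ or $SL_p$, and we use Premet's theorem or Lemma 5. ∎

**Sharpness.** In $\mathfrak{gl}_p$, let $x=\operatorname{diag}(0,\dots,p-1)$ and let $y$ be the cyclic shift, so that $[x,y]=y$ and $y^p=1$. The restricted subalgebra $\langle x,y,1\rangle$ has the one-dimensional module $x,y\mapsto0$, $1\mapsto1$. Its $p$-character has $\chi(y)=-1$, so $d_0=2$ and KW2 fails. This is a variant of Feldvoss's example discussed in [Sh]. For groups, KW2 fails for a subgroup of $GL_{p+1}$ [Sh, Example 6.7].

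## 7. Proof of Theorem C

### 7.1. D(2,1;α) with α outside the prime field

Put $(\sigma_1,\sigma_2,\sigma_3)=(-1-\alpha,1,\alpha)$. The even part is $\mathfrak{sl}_2^3$, with standard toral elements $h_1,h_2,h_3$ spanning $\mathfrak t$. The eight odd roots are $\beta=\sum s_i\epsilon_i$ with $s_i=\pm1$. The bracket $[x_\beta,x_{-\beta}]$ is a nonzero multiple of $H_\beta=\sum s_i\sigma_ih_i$.

Take $\lambda$ in the plane $\Pi=\{\sum\sigma_i\lambda_i=0\}$. Define $\chi$ to vanish on root spaces, with $\chi(h_i)^p=\lambda_i^p-\lambda_i$. Then
$$\chi(H_\beta)^p=\Big(\sum s_i\sigma_i\lambda_i\Big)^p-\sum s_i\sigma_i^p\lambda_i.$$
This is a nonzero polynomial on $\Pi$. Indeed, if the signs are not all equal, its part of degree $p$ is nonzero. If they are all equal, its linear part is nonzero because $\alpha^p\neq\alpha$.

So we can choose $\lambda\in\Pi$ with all $\chi(H_\beta)\ne0$. Then $d_1=8$, and the conjecture predicts divisibility by $16$.

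Let $\beta_0=\epsilon_1+\epsilon_2+\epsilon_3$. Choose a real linear function $f$ on the root lattice which vanishes on $\pm\beta_0$ and on no other root. Put
$$\mathfrak b=\mathfrak t\oplus\bigoplus_{f(\beta)\ge0}\mathfrak g_\beta.$$
This is a restricted subalgebra of codimension $3|3$, and $[\mathfrak b,\mathfrak b]\cap\mathfrak t=KH_{\beta_0}$. Since $\lambda(H_{\beta_0})=0$, extending $\lambda$ by zero gives a one-dimensional $U_\chi(\mathfrak b)$-module. The induced module has dimension $8p^3$, which is not divisible by $16$. ∎

### 7.2. psq(n) with n ≥ 6 even

Recall that $\mathfrak{sq}(n)=\{a+b\theta:\operatorname{tr}b=0\}$ and $\mathfrak{psq}(n)=\mathfrak{sq}(n)/K1$.

We first find $\mu_1,\dots,\mu_n\in K^\times$ with
$$\sum\mu_i=\sum\mu_i^{-1}=0,\qquad\mu_i/\mu_j\notin\mathbb F_p\quad(i\neq j).$$
Consider the affine space of monic polynomials of degree $n$ in $Y$ whose coefficients of $Y^{n-1}$ and $Y$ vanish. Fix $c\in\mathbb F_p^\times$ and $u\ne0$. Requiring $u$ and $cu$ to be roots, or a double root if $c=1$, imposes two independent affine conditions. One sees this from the free coefficients of $1,Y^2,Y^3$.

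As $c$ and $u$ vary, these polynomials fill a set of codimension at least one. So the roots of a general polynomial in our space give the required $\mu_i$.

Put $\lambda_i=t\mu_i$ and $\chi_i^p=\lambda_i^p-\lambda_i$. Then $\sum\chi_i=0$. For general $t$, all $\chi_i$ and all $\chi_i+\chi_j$ are nonzero. Also $\sum\chi_i^{-1}\ne0$ for general $t$. Indeed, its $p$-th power is
$$\sum_i\frac1{(t\mu_i)^p-t\mu_i},$$
and exactly one summand has a pole at $t=\mu_1^{-1}$. Fix such a general $t$, and put $\chi(a)=\sum\chi_ia_{ii}$.

For nonzero $c_i$, the quadratic form $\sum c_ib_i^2$ on the hyperplane $\sum b_i=0$ has rank $n-1$ if $\sum c_i^{-1}\ne0$, and rank $n-2$ otherwise. So $B$ is nondegenerate on the diagonal odd elements. It is also nondegenerate on the off-diagonal ones, since $B(E_{ij}\theta,E_{ji}\theta)=\chi_i+\chi_j$. Thus $d_1=n^2-1$, and the conjecture predicts divisibility by $2^{n^2/2}$.

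On the other hand, the form $\lambda([\cdot,\cdot])$ has rank $n-2$ on the diagonal odd elements. So the diagonal subalgebra of $\mathfrak{sq}(n)$ has a Clifford module of weight $\lambda$, $p$-character $\chi$ and dimension $2^{(n-2)/2}$. Inflate it to the upper triangular subalgebra and induce.

The identity matrix acts by $\sum\lambda_i=0$. We therefore obtain a $U_\chi(\mathfrak{psq}(n))$-module, of dimension
$$(2p)^{n(n-1)/2}\,2^{(n-2)/2}=p^{n(n-1)/2}\,2^{n^2/2-1}.$$
This contradicts the conjecture. ∎

**Remark.** Lemma 2(b) requires automorphisms of all of $\mathfrak g$. Automorphisms of $\mathfrak g_{\bar0}$, as in the statement of [Z, Theorem 3.2(ii)], do not suffice. Take even central elements $h,z$ with $h^{[p]}=h$ and $z^{[p]}=0$, and an odd element $y$ with $[y,y]=z-h$. The one-dimensional module $h,z\mapsto1$, $y\mapsto0$ has $p$-character $z^*$, for which $d_1=1$. Yet all nonzero multiples of $z^*$ are conjugate under restricted automorphisms of the even part.
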